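# A short proof of non-uniqueness for the periodic generalized KdV equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gismondi, Ma, Pathak and Radu proved that the periodic gKdV equation with nonlinearity $u^k$ has nonzero weak singular solutions with zero initial datum, at every regularity below $L^k$ and $H^{1/2-1/k}$. We give a short, self-contained proof. It rests on one perturbation lemma, proved with the binomial theorem. Applied to an approximate solution, the lemma removes the error. Applied to a Fourier majorant, it gives the absolute summability of the nonlinearity. A change of profile also gives non-uniqueness in the endpoint space $L^{k,\infty}\cap B^{1/2-1/k}_{2,\infty}$.

## 1. Introduction

Fix an integer $k\ge2$ and $\sigma\in\{\pm1\}$. We consider real solutions of
$$
u_t+u_{xxx}+\sigma(u^k)_x=0\quad\text{on }[0,1]\times\mathbb T,\qquad u(0,\cdot)=0,
$$
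where $\mathbb T=\mathbb R/\mathbb Z$. Write $e_\xi(x)=e^{2\pi i\xi x}$ and $C_tX=C([0,1];X)$.

We use the notion of solution from [GMPR, Definitions 1.2 and 1.3]. Suppose that $u\in C_tL^1$ satisfies
$$
\sum_{\xi_1+\dots+\xi_k\ne0}|\xi_1+\dots+\xi_k|^{-s}\,\sup_t\big|\hat u(t,\xi_1)\cdots\hat u(t,\xi_k)\big|<\infty. \tag{A}
$$
Then the series
$$
\mathbb P_{\ne0}(u^k):=\sum_{\xi_1+\dots+\xi_k\ne0}\hat u(t,\xi_1)\cdots\hat u(t,\xi_k)\,e_{\xi_1+\dots+\xi_k}
$$
converges absolutely in $C_t\dot H^{-s}$. We call $u$ a *weak singular solution with zero datum* if, in addition,
$$
\int_0^1\Big(\langle u,\phi_t+\phi_{xxx}\rangle+\sigma\langle\mathbb P_{\ne0}(u^k),\phi_x\rangle\Big)\,dt=0
\quad\text{for all }\phi\in C_c^\infty([0,1)\times\mathbb T). \tag{W}
$$
By truncating the Fourier series of $\phi$, (W) extends to $H^r$-valued test functions whenever the pairings are continuous on $H^r$.

**Theorem 1** ([GMPR, Theorem 1.4]). *There is a real function $u\not\equiv0$ with $u(0,\cdot)=0$ such that*
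$$
u\in C_tL^p\cap C_tH^\alpha\qquad\text{for all }1\le p<k\text{ and all }\alpha<\tfrac12-\tfrac1k,
$$
*condition (A) holds for every $s>3$, and (W) holds.*

This statement contains both cases, $k=2$ and $k\ge3$, of the theorem in [GMPR].

### Previous work

Christ [C] proved non-uniqueness for periodic dispersive equations in $C_tH^\alpha$, $\alpha<0$, with a weaker notion of solution based on Fourier cutoffs. Lemarié-Rieusset [LR] defined the nonlinearity by an absolutely convergent Fourier expansion to construct singular steady Navier–Stokes flows. Intermittent stationary constructions followed in [ABGN] and, for KdV, in Pathak's work [Pa]. Theorem 1 is due to Gismondi, Ma, Pathak and Radu. Peng [Pe] and Radu [R] later proved analogues for cubic NLS and for KP equations. For $k=2$, uniqueness holds in $C_tL^2$ by Babin, Ilyin and Titi [BIT].

To my knowledge, [GMPR] contains the only earlier proof of Theorem 1. There an error $E$ is corrected by a frequency truncation of $(A-\sigma E)^{1/k}$, multiplied by a truncated intermittent profile. This requires tail estimates for both truncations and a product estimate in weighted Wiener spaces. The longest part is the verification of (A). It expands the root in an infinite series and estimates the resulting multilinear Fourier sums case by case.

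### What is new

We correct an error $-f$ by the one-parameter perturbation
$$
w=\Big(\chi(t)+\frac{f}{kN}\Big)\rho_N,\qquad \int_{\mathbb T}\rho_N^k=N,
$$
where $\rho_N$ is a rescaled Dirichlet kernel with its mean removed. This simplifies the proof in three ways.

1. Every function in the iteration is a trigonometric polynomial in $x$. There are no roots of the error, frequency truncations or tails.
2. The Fourier coefficients of $w$ are majorized by those of a perturbation *of the same form*. So the lemma that cancels the error also proves (A), and the separate multilinear analysis disappears.
3. We measure errors by a weighted supremum of Fourier coefficients. Every error estimate is then an $L^1$ bound.

Sections 2 and 3 contain the whole proof and use no result from the cited papers. Section 4, which is not needed for Theorem 1, proves an endpoint strengthening.

Several ideas are borrowed. From [GMPR] we keep the convex integration strategy, with errors measured in a negative norm, a large constant that is killed by $\partial_x$, and profiles with nonnegative Fourier coefficients. Dirichlet kernels were used as intermittent profiles by Buckmaster and Vicol [BV]. An amplitude linear in the error appears in Peng's complex two-carrier perturbation for NLS [Pe]. The method of majorants goes back to Cauchy.

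## 2. Two lemmas

Let $\mathcal P$ be the algebra of real smooth functions on $[0,1]\times\mathbb T$ of the form $g=\sum_{|\xi|\le d}\hat g(t,\xi)e_\xi$. The least such $d$ is $\deg g$. For $g\in\mathcal P$ put
$$
\|g\|_1=\sup_t\|g(t)\|_{L^1},\qquad [g]=\sup_{\xi\ne0}\,\sup_t\frac{|\hat g(t,\xi)|}{\xi^2}.
$$
The seminorm $[\,\cdot\,]$ ignores the zero mode. Let $\partial_x^{-1}$ be the Fourier multiplier equal to $(2\pi i\xi)^{-1}$ for $\xi\neq0$ and to $0$ for $\xi=0$. Since $|\hat g(t,\xi)|\le\|g\|_1$, we have
$$
[g]\le\|g\|_1,\qquad[\partial_x^{-1}g]\le\|g\|_1,\qquad[g_{xx}]\le4\pi^2\|g\|_1, \tag{1}
$$
and
$$
[g]\le R^{-2}\|g\|_1\quad\text{if $g$ has no frequency in }0<|\xi|<R. \tag{2}
$$

**Lemma 2** (profiles). *There are real trigonometric polynomials $\rho_N(x)$, $N\ge1$, such that:*

* (i) *the Fourier coefficients of $\rho_N$ are nonnegative and supported in $N\mathbb Z\setminus\{0\}$;*
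* (ii) *$\int\rho_N^k=N$ and $\int|\rho_N|^k\le CN$, with $C$ depending only on $k$;*
* (iii) *as $N\to\infty$, $\rho_N\to0$ in $L^p$ for $1\le p<k$ and in $H^\alpha$ for $\alpha<\frac12-\frac1k$.*

*Proof.* Let $M=k^N$ and $D=\sum_{1\le|m|\le M}e_m$. Summing the geometric series gives $|D(x)|\le\min(2M,1/|x|)$ for $|x|\le\frac12$. Hence
$$
\int|D|^p\le C_pM^{p-1}\qquad(p>1).
$$
The integral $\int D^k$ counts the $k$-tuples of frequencies of $D$ with sum zero. Any integers $m_1,\dots,m_{k-1}\in[1,M/k]$ extend to such a tuple, so $\int D^k\ge(M/k)^{k-1}$. Set
$$
\rho_N(x)=c_ND(Nx),\qquad c_N=\Big(N\Big/\!\int D^k\Big)^{1/k}\le kN^{\frac1k}M^{\frac1k-1}.
$$
Then (i) and (ii) hold. For $p>1$ and $\alpha>-\frac12$,
$$
\|\rho_N\|_{L^p}\le C_pN^{\frac1k}M^{\frac1k-\frac1p},\qquad
\|\rho_N\|_{H^\alpha}\le C_\alpha N^{\frac1k+\alpha}M^{\alpha+\frac1k-\frac12}.
$$
Since $M$ grows exponentially in $N$, this proves (iii) in these ranges. The remaining cases follow by monotonicity of the norms. ∎

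The next lemma says that a small perturbation can add any prescribed $f$ to a $k$-th power, up to a spatial constant and a small error.

**Lemma 3** (perturbation). *Let $v,f\in\mathcal P$, and let $\chi=\chi(t)$ be real and smooth with $\chi f=f$. Put $w_N=\big(\chi+\frac f{kN}\big)\rho_N$. Then*
$$
\big[(v+w_N)^k-v^k-f\big]\to0\qquad\text{as }N\to\infty .
$$

*Proof.* Since $\chi^{k-1}f=f$, the binomial theorem gives
$$
\Big(\chi+\frac f{kN}\Big)^k=\chi^k+\frac fN+r_N,\qquad\sup_{t,x}|r_N|=O(N^{-2}).
$$
Therefore
$$
(v+w_N)^k-v^k-f=\chi^k\rho_N^k+f\Big(\frac{\rho_N^k}N-1\Big)+r_N\rho_N^k+\sum_{j=1}^{k-1}\binom kj v^{k-j}w_N^j .
$$
We bound these terms using Lemma 2, (1) and (2).

* The first has $L^1$ norm $O(N)$ and frequencies in $N\mathbb Z$. Its seminorm is $O(N^{-1})$.
* The second has $L^1$ norm $O(1)$. As $\rho_N^k/N-1$ has mean zero, its frequencies satisfy $|\xi|\ge N-\deg f$. Its seminorm is $O(N^{-2})$.
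* The third has $L^1$ norm $O(N^{-1})$.
* The $j$-th summand has $L^1$ norm $O(\|\rho_N\|_{L^j}^j)$, which tends to $0$ because $j<k$. ∎

## 3. Proof of Theorem 1

Let $\mathcal P_0$ consist of the elements of $\mathcal P$ that vanish for $t$ near $0$. For $v\in\mathcal P_0$ with zero spatial mean, define the error
$$
E(v)=v^k+\sigma\big(v_{xx}+\partial_x^{-1}v_t\big)\in\mathcal P_0 .
$$
Then
$$
v_t+v_{xxx}+\sigma(v^k)_x=\sigma\,\partial_xE(v). \tag{3}
$$
For $g\in\mathcal P$, define the time-independent majorant
$$
g^\sharp=\sum_\xi\Big(\sup_t|\hat g(t,\xi)|\Big)e_\xi .
$$
Its coefficients are real and even in $\xi$, so $g^\sharp\in\mathcal P$. Clearly $[g^\sharp]=[g]$.

### The iteration

We construct mean-zero functions $v_n\in\mathcal P_0$ and time-independent functions $V_n\in\mathcal P$. Start with any mean-zero $v_0\in\mathcal P_0$ with $\|v_0\|_1>1$, and put $V_0=v_0^\sharp$.

Given $v_{n-1}$ and $V_{n-1}$, put $f=-E(v_{n-1})$. Choose a smooth $\chi:[0,1]\to[0,1]$ that vanishes near $0$ and satisfies $\chi f=f$. For an integer $N>\deg f$, to be fixed below, set
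$$
\begin{aligned}
v_n&=v_{n-1}+w, &\qquad w&=\Big(\chi+\frac f{kN}\Big)\rho_N,\\
V_n&=V_{n-1}+W, &\qquad W&=\Big(1+\frac{f^\sharp}{kN}\Big)\rho_N .
\end{aligned}
$$
Then $w\in\mathcal P_0$, and $w$ has mean zero because $N>\deg f$. Since $\hat\rho_N\ge0$, the convolution formula gives $|\hat w(t,\xi)|\le\hat W(\xi)$. By induction,
$$
|\hat v_n(t,\xi)|\le\hat V_n(\xi)\qquad\text{and}\qquad 0\le\hat V_{n-1}(\xi)\le\hat V_n(\xi). \tag{4}
$$

We claim that for $N$ large enough,
$$
\|v_n-v_{n-1}\|_{C_tL^{k-1/n}}+\|v_n-v_{n-1}\|_{C_tH^{1/2-1/k-1/n}}\le2^{-n}, \tag{5}
$$
$$
[E(v_n)]\le2^{-n}, \tag{6}
$$
$$
[V_n^k]\le[V_{n-1}^k]+[E(v_{n-1})]+2^{-n}. \tag{7}
$$

For (5), note that $w$ and $w_t$ both have the form $\sum_{|\ell|\le\deg f}a_\ell(t)\,e_\ell\,\rho_N$, with the $a_\ell$ bounded uniformly in $t$ and $N$. Multiplication by $e_\ell$ is bounded on $L^p$ and on $H^\alpha$. So $w$ and $w_t$ tend to $0$, uniformly in $t$, in every space of Lemma 2(iii).

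For (6), write
$$
E(v_n)=\big(v_n^k-v_{n-1}^k-f\big)+\sigma\big(w_{xx}+\partial_x^{-1}w_t\big).
$$
The seminorm of the first term tends to $0$ by Lemma 3. That of the second tends to $0$ by (1), since $\|w\|_1+\|w_t\|_1\to0$.

For (7), apply Lemma 3 with $(V_{n-1},f^\sharp,1)$ in place of $(v,f,\chi)$. It gives $[V_n^k-V_{n-1}^k-f^\sharp]\to0$, and $[f^\sharp]=[E(v_{n-1})]$.

Fix $N$ so that (5)–(7) hold. This completes step $n$.

### The limit

By (5), $v_n$ converges to a real function $u$ in $C_tL^p\cap C_tH^\alpha$ for all $1\le p<k$ and $\alpha<\frac12-\frac1k$. Every $v_n$ vanishes at $t=0$, so $u(0,\cdot)=0$. Also $\|u-v_0\|_1\le1<\|v_0\|_1$, so $u\not\equiv0$.

By (6) and (7), $B:=\sup_n[V_n^k]$ is finite. This means that
$$
\sum_{\xi_1+\dots+\xi_k=\xi}\hat V_n(\xi_1)\cdots\hat V_n(\xi_k)\le B\xi^2\qquad(\xi\ne0).
$$
By (4), each product in this sum increases with $n$ to a limit $b(\xi_1,\dots,\xi_k)$. For every $s>3$, monotone convergence gives
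$$
\sum_{\xi_1+\dots+\xi_k\ne0}|\xi_1+\dots+\xi_k|^{-s}\,b(\xi_1,\dots,\xi_k)\le B\sum_{\xi\ne0}|\xi|^{2-s}<\infty. \tag{8}
$$

The products $\prod_j\hat v_n(t,\xi_j)$ are bounded in modulus by $b(\xi_1,\dots,\xi_k)$, by (4). They converge to $\prod_j\hat u(t,\xi_j)$ uniformly in $t$, because $v_n\to u$ in $C_tL^1$. So (8) proves (A), and dominated convergence gives
$$
\mathbb P_{\ne0}(v_n^k)\to\mathbb P_{\ne0}(u^k)\quad\text{in }C_t\dot H^{-s}.
$$

Finally, test (3) for $v_n$ against $\phi\in C_c^\infty([0,1)\times\mathbb T)$. Since $v_n(0,\cdot)=0$ and $\phi_x$ has mean zero,
$$
\int_0^1\Big(\langle v_n,\phi_t+\phi_{xxx}\rangle+\sigma\langle\mathbb P_{\ne0}(v_n^k),\phi_x\rangle\Big)dt=\sigma\int_0^1\langle E(v_n),\phi_x\rangle\,dt .
$$
The right side has modulus at most $2\pi[E(v_n)]\sum_\xi|\xi|^3\sup_t|\hat\phi(t,\xi)|$, which tends to $0$ by (6). Letting $n\to\infty$ gives (W). ∎

## 4. A complement: the endpoint

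The same iteration proves more than Theorem 1. Let $Y$ be the Banach space with norm
$$
\|g\|_Y=\sup_{F\subset\mathbb T,\ |F|>0}|F|^{\frac1k-1}\int_F|g|\;+\;\sup_\xi\,(1+|\xi|)^{1-\frac1k}|\hat g(\xi)| .
$$
The first term is the usual norm on weak $L^k$, written $L^{k,\infty}$. Summing squares over dyadic blocks shows that the second term controls the norm of $B^{1/2-1/k}_{2,\infty}$. In particular, $Y$ embeds in every space of Lemma 2(iii).

**Theorem 4.** *The solution in Theorem 1 can be chosen in $C_tY$, and hence in $C_tL^{k,\infty}\cap C_tB^{1/2-1/k}_{2,\infty}$.*

Thus uniqueness for KdV, which holds in $C_tL^2$ [BIT], already fails for weak singular solutions in $C_tL^{2,\infty}$.

*Proof.* It suffices to find profiles that satisfy Lemma 2(i), (ii) and tend to $0$ in $Y$. Indeed, multiplication by $e_\ell$ is bounded on $Y$, so we can then add the requirement $\|v_n-v_{n-1}\|_{C_tY}\le2^{-n}$ to (5).

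For $M\ge2k$, replace $D$ by
$$
K=\sum_{1\le|m|\le M}|m|^{\frac1k-1}e_m .
$$
With constants depending only on $k$,
$$
|K(x)|\le C\min\big(M^{1/k},|x|^{-1/k}\big)\qquad(|x|\le\tfrac12).
$$
The first bound is the triangle inequality. For the second, use the triangle inequality on the terms with $|m|\le1/|x|$. On the remaining terms sum by parts, using $|\sum_{m=a}^be_m(x)|\le1/(2|x|)$ and $|m|^{1/k-1}\le|x|^{1-1/k}$. It follows that
$$
\|K\|_Y\le C,\qquad\int|K|^k\le C\log M .
$$

Next, $\int K^k$ is the sum of $\prod_j|m_j|^{1/k-1}$ over the $k$-tuples of frequencies of $K$ with sum zero. For $k-1\le\ell\le M$, there are $\binom{\ell-1}{k-2}$ such tuples with $m_k=-\ell$ and $m_1,\dots,m_{k-1}\ge1$. Each contributes at least $\ell^{1-k}$. Hence $\int K^k\ge c\log M$ with $c>0$.

Put $\rho_N(x)=c_NK(Nx)$ with $c_N=(N/\int K^k)^{1/k}$, and take $M=M(N)$ so large that $c_N\le1/N$. Then (i) and (ii) hold. Replacing $K(x)$ by $K(Nx)$ preserves the distribution function and multiplies frequencies by $N$. Therefore
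$$
\|\rho_N\|_Y\le c_NN^{1-\frac1k}\|K\|_Y\le CN^{-1/k}\to0 .\qquad∎
$$
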